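# A Vandermonde proof of the Prakash–Krishnan bound for linear exact-repair regenerating codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prakash and Krishnan determined the trade-off between storage and repair bandwidth for linear exact-repair regenerating codes with $k=d=n-1$. We give a half-page proof of their bound, valid over every field. We scale the nodes by distinct scalars and stack the scaled copies of the parity-check matrix. A single rank computation then gives inequalities whose sum telescopes to the bound. The proof uses no induction, subspace intersections or entropy, and treats all segments of the trade-off at once.

## 1. The theorem

A *linear exact-repair regenerating code* with parameters $(n,\,k=n-1,\,d=n-1)$, $(\alpha,\beta)$ and file size $B$ is a $B$-dimensional subspace $C\subseteq(\mathbb F^\alpha)^n$ with the following repair property. Node $i$ stores the block $x_i\in\mathbb F^\alpha$ of a codeword $x$. When node $j$ fails, every other node $i$ sends $\beta$ linear combinations of its symbols, and $x_j$ is recovered linearly from them. That is, there are $\beta\times\alpha$ matrices $S_{ji}$ and $\alpha\times\beta$ matrices $R_{ji}$ such that

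$$
x_j=\sum_{i\ne j}R_{ji}S_{ji}\,x_i\qquad (x\in C,\ 1\le j\le n). \tag{1}
$$

The other usual requirement, that any $n-1$ nodes determine the file, follows from (1). This is the model of Prakash and Krishnan [1], within the framework of Dimakis et al. [2].

**Theorem.** *Every such code satisfies, for every integer $r\ge1$,*

$$
r(r+1)\,B\ \le\ r(r-1)\,n\alpha+n(n-1)\,\beta. \tag{2}
$$

This contains all of Theorem I.1 of [1], which asserts for $n\ge4$ that

$$
B\le
\begin{cases}
\left\lfloor \dfrac{r(r-1)n\alpha+n(n-1)\beta}{r^2+r}\right\rfloor & \text{if } \dfrac{d\beta}{r}\le\alpha\le\dfrac{d\beta}{r-1},\quad 2\le r\le n-2,\\[3mm]
(n-2)\alpha+\beta & \text{if } \dfrac{d\beta}{n-1}\le\alpha\le\dfrac{d\beta}{n-2}.
\end{cases}
$$

The first line follows from (2) because $B$ is an integer. The second line is (2) with $r=n-1$, divided by $n(n-1)$.

## 2. Previous proofs and what is new

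Tian [3] settled the case $n=4$, and the layered codes of [4] attain the bound for every $n$. I know of four proofs of the converse for general $n$.

- **Prakash and Krishnan** [1] (see also [5]) construct a sequence of matrices, each obtained from the previous one by intersecting column spaces. A three-part lemma relates the block ranks of consecutive matrices, and an induction on $r$ gives the bound. The last segment is treated separately.
- **Elyasi, Mohajer and Tandon** [6] obtained the linear trade-off independently. As described in their abstract and in [5], it arises as the solution of an optimization problem with a recursive structure.
- **Duursma** [7] gave a shorter proof. He refines the cut-set bound by a chain-rule identity and reapplies it after adding each of $r-1$ virtual nodes. These nodes are built recursively from subspace intersections, and their dimensions are bounded by induction.
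- **Tian** [8] recently gave a concise proof that also covers nonlinear codes, which is the strongest known result. He proves a conditional form of Duursma's inequality, constructs auxiliary random variables by conditional resampling, and establishes three entropy estimates for them. He then inducts on $r$ over all file distributions.

The proofs in [7] and [8] are the simplest I know. Like [1], they reach the $r$-th inequality by iterating a construction adapted to the given code, and most of their work lies in controlling that construction.

**What is new here is the proof.** It replaces the iterated construction by the explicit matrices $H,HD,HD^2,\dots$, where $H$ is the matrix of the equations (1) and $D$ is a fixed diagonal matrix that does not depend on those equations. All that remains is to read off the rank of one displayed matrix, (4) below. The proof needs only the basic properties of matrix rank. It gives the theorem of [1] in full, but not Tian's extension to nonlinear codes.

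Several ingredients are borrowed. The matrix $H$ is from Duursma [9]. Counting its rank one block column at a time is how [1, §III] derives the cut-set bound. Adding $r$ inequalities so that the intermediate terms cancel also occurs in [7]. Multiplying parity checks coordinatewise by the rows of a Vandermonde matrix is a classical device for bounding the minimum distance of cyclic codes [10, 11]. To my knowledge it has not been used before to prove this trade-off.

## 3. The proof

Put $H_{jj}=I_\alpha$ and $H_{ji}=-R_{ji}S_{ji}$ for $i\neq j$, and let $H=(H_{ji})$ be the resulting $n\times n$ block matrix. By (1), $Hx=0$ for all $x\in C$. Hence

$$
\rho:=\operatorname{rank}H\le n\alpha-B,\qquad \operatorname{rank}H_{ji}\le\beta\quad(i\ne j). \tag{3}
$$

**Stacking.** Extending the field does not change ranks, so we may choose distinct scalars $a_1,\dots,a_n$. Let $D=\operatorname{diag}(a_1I_\alpha,\dots,a_nI_\alpha)$. For $s\ge1$, let $M_s$ be the matrix obtained by stacking $H,HD,\dots,HD^{s-1}$ vertically. Then $\operatorname{rank}M_s\le s\rho$.

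**The contribution of block column $j$.** Fix $j$ and put $c_i=a_i-a_j$, so that $c_j=0$ and $c_i\ne0$ for $i<j$. For $0\le m<s$, the rows of $H(D-a_jI)^m$ lie in the row space of $M_s$, by the binomial theorem. Take the $j$-th block row of each of these $s$ matrices, and keep only the first $j$ block columns:

$$
\left[\begin{array}{ccc|c}
H_{j1}&\cdots&H_{j,j-1}&I_\alpha\\ \hline
c_1H_{j1}&\cdots&c_{j-1}H_{j,j-1}&0\\
\vdots&&\vdots&\vdots\\
c_1^{s-1}H_{j1}&\cdots&c_{j-1}^{s-1}H_{j,j-1}&0
\end{array}\right]. \tag{4}
$$

Let $t_j(s)$ be the rank of the whole part to the left of the vertical line. An empty matrix has rank $0$, so $t_1(s)=t_j(0)=0$.

The lower left corner of (4) has rank $t_j(s-1)$, as one sees by dividing its $i$-th block column by $c_i$. So the matrix (4) has rank $\alpha+t_j(s-1)$. Its last block column therefore contains

$$
\alpha+t_j(s-1)-t_j(s)
$$

columns that are linearly independent modulo the first $j-1$ block columns. The same is true of the corresponding columns of $M_s$, because any linear relation among the first $j\alpha$ columns of $M_s$ also holds in (4). Summing over $j$ gives

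$$
s\rho\ \ge\ \operatorname{rank}M_s\ \ge\ \sum_{j=1}^n\bigl(\alpha+t_j(s-1)-t_j(s)\bigr). \tag{5}
$$

**Telescoping.** Each block column to the left of the line in (4) is a stack of scalar multiples of a single $H_{ji}$, so it has rank at most $\beta$. Thus $t_j(r)\le(j-1)\beta$. Adding (5) for $s=1,\dots,r$ gives

$$
\frac{r(r+1)}2\,\rho\ \ge\ rn\alpha-\sum_{j=1}^n t_j(r)\ \ge\ rn\alpha-\frac{n(n-1)}2\,\beta .
$$

Substituting $\rho\le n\alpha-B$ from (3) and rearranging gives (2). $\qquad\blacksquare$

## 4. Remarks

These remarks are not needed for the proof.

**The model case.** For the single parity-check code of length $n$, we have $\alpha=\beta=\rho=1$, and $H$ is the all-ones matrix. Then $M_s$ is the $s\times n$ Vandermonde matrix and $t_j(s)=\min(s,j-1)$. The $j$-th term of (5) is $1$ for $j\le s$ and $0$ otherwise, so (5) is an equality for all $s\le n$. Subtracting $a_j$ and then dividing column $i$ by $a_i-a_j$ is the familiar step in evaluating a Vandermonde determinant. The proof above carries out this step with blocks in place of scalars.

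**Sharpness.** For $2\le\ell\le n$, the layered code of [4] places an independent single parity-check code on each of the $L=\binom n\ell$ sets of $\ell$ nodes. It has

$$
B=(\ell-1)L,\qquad n\alpha=\ell L,\qquad n(n-1)\beta=\ell(\ell-1)L .
$$

For this code the right side of (2) exceeds the left side by $(\ell-r)(\ell-r-1)L$, which vanishes for $\ell=r$ and $\ell=r+1$. So for $2\le r\le n-1$, space sharing between these two codes attains the $r$-th segment of the bound, as observed in [1].

**Unequal nodes.** The proof does not need the blocks to have equal sizes, and it uses no bound on the blocks above the diagonal. For any block matrix $H$ with diagonal blocks $I_{\alpha_1},\dots,I_{\alpha_n}$ and any integer $r\ge1$, the same lines give

$$
\binom{r+1}{2}\operatorname{rank}H\ \ge\ r\sum_{j}\alpha_j-\sum_{i<j}\operatorname{rank}H_{ji}.
$$

This recovers the finer rank inequality for $H$ in [1, §VI].
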